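# Quasi-positive curvature on homogeneous bundles via the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tapp's theorem that the unit tangent bundles of $\mathbb{CP}^n$, $\mathbb{HP}^n$ and the Cayley plane, and two further families of homogeneous bundles, admit quasi-positive curvature. The known proof differentiates the equations for a zero-curvature plane and finds positively curved points in an unspecified small neighbourhood. We replace that analysis by the triangle inequality in the base. The same argument gives positive curvature on an open dense subset of the part of the bundle lying over a ball of half the injectivity radius.

## 1. Introduction

A Riemannian metric has *quasi-positive curvature* if its sectional curvature is nonnegative and all planes at some point have positive curvature. It has *almost positive curvature* if such points are dense. We give a new proof of the following theorem.

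**Theorem 1** (Tapp [T, Theorem 1.1]). *The following manifolds admit metrics of quasi-positive curvature:*

1. *the unit tangent bundles $T^1\mathbb{CP}^n$, $T^1\mathbb{HP}^n$ and $T^1\mathrm{Ca}\mathbb P^2$;*
2. *$U(n+1)/\{\operatorname{diag}(z^k,z^l,D): z\in U(1),\ D\in U(n-1)\}$, for $n\ge2$ and integers $k,l$ with $k\ne0$;*
3. *$Sp(n+1)/\{\operatorname{diag}(z,1,D): z\in Sp(1),\ D\in Sp(n-1)\}$, for $n\ge2$.*

### Setting

Let $K\subset H\subset G$ be compact Lie groups, and fix a bi-invariant metric $\langle\,,\rangle$ on $G$. Decompose the Lie algebras orthogonally as
$$\mathfrak g=\mathfrak h\oplus\mathfrak p,\qquad \mathfrak h=\mathfrak k\oplus\mathfrak m .$$
Superscripts denote orthogonal projections. Consider the bundle of connected manifolds
$$F=H/K\longrightarrow M=G/K\longrightarrow B=G/H .$$
As in [T], we assume throughout that **$F$ is given an $H$-invariant metric, and that this metric has positive curvature or $\dim F=1$.**

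Give $B$ the normal homogeneous metric, with distance $d$, injectivity radius $\rho$ and base point $o=eH$. Following [KT], call $A\in\mathfrak p$ *fat* if $[X,A]\ne0$ for every nonzero $X\in\mathfrak m$. Our hypothesis on the base is:

> **(R)** If $U,V\in\mathfrak p$ and $[U,V]^{\mathfrak h}=0$, then $U$ and $V$ are linearly dependent.

A rank one symmetric pair satisfies (R), since then $[\mathfrak p,\mathfrak p]\subset\mathfrak h$ and commuting vectors in $\mathfrak p$ are dependent. In general, the identity $\langle[\xi,U],V\rangle=\langle\xi,[U,V]\rangle$ shows that (R) means $[\mathfrak h,U]=\mathfrak p\cap U^\perp$ for all nonzero $U\in\mathfrak p$. In other words, all $H$-orbits in the unit sphere of $\mathfrak p$ are open. So for $\dim B\ge2$, (R) holds exactly when $H$ is transitive on that sphere.

**Theorem 2.** *Assume (R), and give $M$ any of the nonnegatively curved metrics defined in Section 2. If $A\in\mathfrak p$ is fat and $|A|<\rho/2$, then every plane at $\exp(A)K$ has positive curvature.*

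Nonzero multiples of a fat vector are fat. Hence, under (R), $M$ has quasi-positive curvature as soon as one fat vector exists.

### Previous results

Wilking [W] proved almost positive curvature for the projective tangent bundles of $\mathbb{RP}^n$, $\mathbb{CP}^n$ and $\mathbb{HP}^n$, and for family (2) when $kl<0$.

Tapp deduced Theorem 1 from a criterion [T, Theorem 2.2(3)]: for a rank one symmetric pair and a fat vector $A$, the curvature is positive at $\exp(sA)K$ for sufficiently small $s\neq0$. Kerr and Tapp [KT, Proposition 3.2] extended his argument to bases whose isotropy group is transitive on the unit sphere.

Kerin [K, Theorem B] proved quasi-positive curvature for the generalized Eschenburg spaces. These include family (2), but his theorem does not treat the quaternionic or Cayley families. Almost positive curvature is known in further special cases [D, DW].

The simplest earlier proof of the whole of Theorem 1 that I know is the one in [T], whose algebraic step reappears in [KT]. It has four steps:

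- (a) Zero-curvature equations are derived from Eschenburg's description [E] of the zero-curvature planes of a left-invariant metric.
- (b) The squared norm of one equation is differentiated twice along $\exp(sA)$. A compactness argument makes the resulting estimate uniform over all commuting pairs.
- (c) A computation with double brackets and the Jacobi identity shows that the second derivative is nonzero.
- (d) A fat vector is found for each of the three families separately.

### What is new

The new ingredient is the argument in Section 3, which eliminates steps (b) and (c). It uses the fact that an isometry fixing a point $q$ moves $o$ by at most $2d(o,q)$. This treats one given point directly, with no expansion or limit, and produces the explicit radius $\rho/2$.

The metrics, the fatness hypothesis and the equations in Lemma 3 are Tapp's. We derive those equations from a single submersion, so that Eschenburg's lemma is not needed. Lifting to a product in this way is a standard device going back to Cheeger [C]; compare [T, §7], [K, §2] and [GL, §2]. In step (d), we use Tapp's vector for family (2) to treat families (2) and (3) together.

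Apart from elementary Lie theory and Riemannian geometry, we use three textbook facts.

- Under a Riemannian submersion, the curvature of a plane is at least that of its horizontal lift [O].
- A bi-invariant metric satisfies $\langle R(X,Y)Y,X\rangle=\frac14|[X,Y]|^2$.
- The geodesics of $B$ through $o$ are the curves $s\mapsto\exp(sW)o$ with $W\in\mathfrak p$, and they have speed $|W|$.

Sections 2–4 contain the complete proof of Theorem 1. Section 5 gives the density statement from the abstract and the remaining parts of Tapp's general criterion.

## 2. The metric

Fix $\lambda>0$. Give $P=H\times G\times F$ the product metric, using $\lambda\langle\,,\rangle$ on $H$ and $\langle\,,\rangle$ on $G$. The fibres of
$$\pi:P\to M,\qquad \pi(a,g,hK)=aghK,$$
are the orbits of the free isometric action of $H\times H$ given by
$$(h_1,h_2)\cdot(a,g,f)=(ah_1^{-1},\,h_1gh_2^{-1},\,h_2f).$$
Give $M$ the metric for which $\pi$ is a Riemannian submersion. It has nonnegative curvature because $P$ does. (After the substitution $g\mapsto g^{-1}$, this is the metric of [T] with parameter $t=\lambda/(1+\lambda)$.)

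**Lemma 3.** *If $M$ has a zero-curvature plane at $gK$, then there are orthonormal vectors $Z\in\mathfrak k^\perp$ and $W\in\mathfrak p$ with*
$$[Z,W]=0,\qquad [(\operatorname{Ad}_gZ)^{\mathfrak h},(\operatorname{Ad}_gW)^{\mathfrak h}]=0. \tag{1}$$

*Proof.* Let $f_0=eK\in F$. Using left translation in $G$, write tangent vectors to $P$ at $(e,g,f_0)$ as $(U,Z,V)\in\mathfrak h\oplus\mathfrak g\oplus T_{f_0}F$. The vertical space is spanned by the vectors $(-\xi,\operatorname{Ad}_{g^{-1}}\xi,0)$ and $(0,-\xi,\xi\cdot f_0)$ with $\xi\in\mathfrak h$. So a horizontal vector satisfies
$$\lambda U=(\operatorname{Ad}_gZ)^{\mathfrak h},\qquad \langle V,\xi\cdot f_0\rangle_F=\langle Z,\xi\rangle\quad\text{for all }\xi\in\mathfrak h .$$
These equations show that $Z\perp\mathfrak k$, and that $V=0$ implies $Z\in\mathfrak p$. They also show that $Z$ determines $U$ and $V$, because the vectors $\xi\cdot f_0$ fill $T_{f_0}F$.

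Lift the zero-curvature plane horizontally to $(e,g,f_0)$. The middle components of the lifted vectors form a 2-plane $\mathfrak a\subset\mathfrak k^\perp$. The lift has zero curvature, so the nonnegative contributions of the three factors of $P$ all vanish.

By the assumption on $F$, the $V$-components of the lift span at most a line. Some nonzero vector of the lift therefore has $V=0$, so $\mathfrak a$ contains a unit vector $W\in\mathfrak p$. Complete it to an orthonormal basis $Z,W$ of $\mathfrak a$. The vanishing of the contributions of $G$ and $H$ is then (1). ∎

## 3. Proof of Theorem 2

Put $g=\exp(A)$ and $q=g^{-1}o$, so that $d(o,q)=|A|<\rho/2$. Suppose there is a zero-curvature plane at $gK$. Take $Z,W$ from Lemma 3, and let $\mathfrak a\subset\mathfrak k^\perp$ be the abelian plane they span.

If $S,T\in\mathfrak g$ satisfy $[S,T]=0$ and $[S^{\mathfrak h},T^{\mathfrak h}]=0$, then, since $[\mathfrak h,\mathfrak p]\subset\mathfrak p$,
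$$[S^{\mathfrak p},T^{\mathfrak p}]^{\mathfrak h}=[S,T]^{\mathfrak h}-[S^{\mathfrak h},T^{\mathfrak h}]=0 .$$
By (R), a nontrivial linear combination of $S$ and $T$ then lies in $\mathfrak h$. This applies to the pair $Z,W$, because $W^{\mathfrak h}=0$. By (1), it also applies to the pair $\operatorname{Ad}_gZ,\operatorname{Ad}_gW$. Thus $\mathfrak a$ contains nonzero vectors $X$ and $Y$ with
$$X\in\mathfrak h\cap\mathfrak k^\perp=\mathfrak m,\qquad \operatorname{Ad}_gY\in\mathfrak h .$$
Since $X,W$ is a basis of $\mathfrak a$, we can write $Y=\alpha X+\beta W$.

The isometries $\varphi_s=\exp(sY)$ of $B$ fix $q$, because $\operatorname{Ad}_gY\in\mathfrak h$. Also $\varphi_s(o)=\exp(s\beta W)o$, because $X$ lies in $\mathfrak h$ and commutes with $W$. The triangle inequality gives, for all $s\in\mathbb R$,
$$d\bigl(o,\exp(s\beta W)o\bigr)\le d(o,q)+d\bigl(\varphi_s(q),\varphi_s(o)\bigr)=2d(o,q)<\rho .$$
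But geodesics minimize up to length $\rho$, so $d(o,\exp(\rho W)o)=\rho$. Hence $\beta=0$.

So $Y$ is a nonzero element of $\mathfrak m$, and each $\varphi_s$ fixes both $o$ and $q$. It therefore fixes the unique minimal geodesic from $o$ to $q$, whose initial vector is $-A$. This says that $\operatorname{Ad}_{\exp(sY)}A=A$ for all $s$. Thus $[Y,A]=0$, contradicting the fatness of $A$. ∎

## 4. Proof of Theorem 1

In each case $(G,H)$ will be a rank one symmetric pair, so (R) holds. By Theorem 2, it suffices to exhibit the metric on $F$ and a fat vector.

**Family (1).** Write the projective space as a symmetric space $G/H$. Let $K\subset H$ be the stabilizer of a unit vector $A\in\mathfrak p$. Since $H$ is transitive on the unit sphere of $\mathfrak p$, the fibre $F$ is that round sphere and $G/K=T^1B$. We have $\mathfrak k=\{X\in\mathfrak h:[X,A]=0\}$, so $A$ is fat.

**Families (2) and (3).** Take
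$$(G,H)=\bigl(U(n+1),\,U(1)\times U(n)\bigr)\quad\text{or}\quad\bigl(Sp(n+1),\,Sp(1)\times Sp(n)\bigr),$$
with $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}(XY^*)$ and with $K$ as in Theorem 1. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$ or $\mathbb H^n$.

*The fibres.* In case (3), $H$ acts on the round sphere $S^{4n-1}$ through its factor $Sp(n)$. The action is transitive, and $K$ is the stabilizer of $e_1$.

In case (2), let $\Gamma=\{\zeta^l:\zeta^k=1\}$, a finite group of scalars. Let $H$ act on the round lens space $S^{2n-1}/\Gamma$ by
$$\operatorname{diag}(z^k,C)\cdot[u]=[z^{-l}Cu].$$
The right side does not depend on the choice of the $k$-th root $z$. The action is isometric and transitive. An element fixes $[e_1]$ exactly when $Ce_1=z^le_1$ for some choice of the root, that is, when it lies in $K$.

So in both cases $F$ has an $H$-invariant metric of constant curvature $1$.

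*A fat vector.* In both cases let
$$A=\begin{pmatrix}0&-v^*\\ v&0\end{pmatrix}\in\mathfrak p,\qquad v=e_1+e_2 .$$
Suppose that $X=\operatorname{diag}(a,C)\in\mathfrak m$ commutes with $A$, so that $Cv=va$. Here $\bar a=-a$, and $C=(c_{ij})$ is a skew-Hermitian $n\times n$ matrix. Since $X\perp\mathfrak k$, we have $c_{ij}=0$ for $i,j\ge2$. The rows of $Cv=va$ therefore read
$$c_{11}+c_{12}=a,\qquad c_{21}=a,\qquad c_{j1}=0\quad(j\ge3).$$
Hence $c_{12}=-\bar a=a$ and $c_{11}=0$.

Finally, $X$ is orthogonal to $\operatorname{diag}(ik,il,0,\dots,0)\in\mathfrak k$ in case (2), where $k\neq0$, and to $\operatorname{diag}(a,0,\dots,0)\in\mathfrak k$ in case (3). Either way $a=0$, and so $X=0$. Thus $A$ is fat. ∎

## 5. Complements

### The region of positive curvature

**Corollary 4.** *Assume (R), and suppose that a fat vector exists. Then $M$ has positive curvature on an open dense subset of*
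$$\Omega=\{gK: d(o,gH)<\rho/2\}.$$
*In particular, this holds for all the spaces in Theorem 1.*

*Proof.* A vector $A\in\mathfrak p$ is fat exactly when the linear map $\mathfrak m\to\mathfrak p$, $X\mapsto[X,A]$, is injective. This is the nonvanishing of its Gram determinant, a polynomial in $A$. So the fat vectors are dense in $\mathfrak p$.

If $gK\in\Omega$, then $g=\exp(A')h=h\exp(\operatorname{Ad}_{h^{-1}}A')$ for some $h\in H$ and $A'\in\mathfrak p$ with $|A'|<\rho/2$. Hence the points $h\exp(A)K$ with $h\in H$, $A$ fat and $|A|<\rho/2$ are dense in $\Omega$.

Left multiplication by $H$ is isometric on $M$, since it is induced by left multiplication on the first factor of $P$. By Theorem 2, the curvature is positive at all these points. Positivity at a point is an open condition. ∎

For example, take $T^1S^n=O(n+1)/O(n-1)$ with $n\ge2$. Then $\Omega$ is the preimage of an open hemisphere. The central element $-I$ acts isometrically on $M$ and exchanges the two hemispheres of the base. So Corollary 4 recovers Wilking's theorem [W] that $T^1S^n$ has almost positive curvature.

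In general one cannot replace $\Omega$ by $M$. DeVito [D, Theorem 1.2] showed that Tapp's metrics on family (3) are not almost positively curved for $n\ge3$.

### The rest of Tapp's criterion

Theorem 2 contains part (3) of [T, Theorem 2.2]. The other two parts are no longer needed for Theorem 1. For completeness we deduce them from Lemma 3; the proof of (ii) is Tapp's differentiation idea in first-order form. Condition (R) is not assumed here.

**Proposition 5** (Tapp). *Let $\mathcal C$ be the set of linearly independent commuting pairs $(Z,W)\in\mathfrak k^\perp\times\mathfrak p$.*

*(i) If $\mathcal C$ is empty, then $M$ has positive curvature.*

*(ii) If some $A\in\mathfrak g$ satisfies $[Z^{\mathfrak h},[A,W]^{\mathfrak h}]\ne0$ for all $(Z,W)\in\mathcal C$, then $M$ has positive curvature at $\exp(sA)K$ for all sufficiently small $s\neq0$.*

*Proof.* Part (i) is immediate from Lemma 3.

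If (ii) fails, there are nonzero $s_j\to0$ and orthonormal pairs $(Z_j,W_j)\in\mathcal C$ satisfying (1) with $g_j=\exp(s_jA)$. After passing to a subsequence, they converge to an orthonormal pair $(Z,W)\in\mathcal C$. Since $W_j^{\mathfrak h}=0$,
$$0=\left[(\operatorname{Ad}_{g_j}Z_j)^{\mathfrak h},\ \Bigl(\frac{\operatorname{Ad}_{g_j}-\mathrm{id}}{s_j}\,W_j\Bigr)^{\mathfrak h}\right]\longrightarrow[Z^{\mathfrak h},[A,W]^{\mathfrak h}],$$
contradicting the hypothesis. ∎
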